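# Groups definable in dense pairs: an embedding theorem and a counterexample to the structure conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every group definable in a dense pair of o-minimal structures, or in a Mann pair, embeds definably in a group definable in the o-minimal reduct. We use this to settle the structure conjecture of Eleftheriou, Günaydın and Hieronymi. The conjecture holds up to finite index over real closed fields, and a weakened form holds in all these pairs, but it is false in general. The counterexample uses a reduct of $\mathbb R_{\mathrm{an},\exp}$ that also gives a negative answer to the Peterzil–Steinhorn splitting problem for torsion-free abelian o-minimal groups.

## 1. Introduction

Let $\mathcal M$ be an o-minimal expansion of an ordered group with a constant $1>0$, in a language $L$. Let $\mathcal N=(\mathcal M,P)$ be a sufficiently saturated and homogeneous structure of one of two kinds.

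- A *dense pair* [vdD]: $P$ is a proper dense elementary substructure of $\mathcal M$.
- A *Mann pair* [DG]: $\mathcal N$ is an elementary extension of the real field with a predicate for a dense subgroup of $\mathbb R_{>0}$ and constants for its elements. The subgroup has the Mann property, and its $n$-th powers have finite index for all $n\ge1$. An example is $2^{\mathbb Z}3^{\mathbb Z}$.

"Definable" refers to $\mathcal N$ and "$L$-definable" to $\mathcal M$, with parameters. Definable sets have a *large dimension* $\operatorname{ldim}$ [EGH], and those of large dimension $0$ are *small*. A $\bigvee$-definable group is a directed union of boundedly many definable sets on which the group operations are definable. Homomorphisms of such groups are required to be definable on definable sets.

The following is stated in [EGH] as the "ultimate goal" of the study of these groups, and is restated in [E1].

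**Conjecture** ([EGH, Conjecture 7.8]). For every definable group $G$ there are a $\bigvee$-definable group $U$, a surjective homomorphism $\tau:U\to G$ and an exact sequence
$$1\to B\to U\to K\to 1,$$
where $B$ is $\bigvee$-definable in $\mathcal M$, $\dim B=\operatorname{ldim}G$, and $K$ is definable and small.

**Previous results.** The group law is locally and generically $L$-definable [EGH]. Eleftheriou [E1] proved the conjecture when $\operatorname{ldim}G=\dim\operatorname{cl}(G)$, and for expansions by a dense independent set. For small groups in certain dense pairs, Baro and Martin-Pizarro [BM] proved local algebraicity, and Eleftheriou [E2] proved an embedding theorem and Pillay's conjecture. Berenstein and Vassiliev [BV] studied $L$-definable groups and their $P$-points inside the pair.

There are embedding theorems for pairs of algebraically closed fields [BlM, Ba] and for fields with generic derivations [PPP, PPR]. The latter apply to a dense pair of pure real closed fields after a derivation is added, but the resulting embedding uses the derivation.

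**New results.**

**Theorem A.** *Every definable group $G$ is definably isomorphic to a dense subgroup of an $L$-definable group $\bar G$.*

*In a dense pair, $\bar G$ can be chosen so that every definable map $G\to M^l$ agrees with an $L$-definable map on $\bar G$ outside a set of large dimension less than $\operatorname{ldim}G$. For this choice, $G^{00}=G\cap\bar G^{00}$, and $G/G^{00}\cong\bar G/\bar G^{00}$ is a compact Lie group.*

**Theorem B.** *Let $G$ be a definable group.*

1. *The conjecture holds for $G$ if $K$ is allowed to be a $\bigvee$-definable union of small sets.*
2. *If $\mathcal M$ is a real closed field with no further structure except constants, the conjecture holds for a definable subgroup of finite index in $G$. Moreover, $\ker\tau$ can be taken central, finitely generated, and with finite intersection with each definable set.*

**Theorem C.** *The conjecture is false. It fails for a torsion-free abelian group of large dimension $1$ in a dense pair.*

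No condition on $\ker\tau$ is imposed in Theorem C. We do not decide whether passing to finite index is necessary for the conjecture in Theorem B(2).

Peterzil and Steinhorn [PSte] asked whether every torsion-free abelian group definable in an o-minimal structure is a direct sum of one-dimensional definable subgroups. Peterzil and Starchenko [PSta] proved this for $\mathbb R_{\mathrm{an}}$ and certain expansions of it. To our knowledge the general problem has remained open.

**Theorem D.** *Some structure between $\mathbb R_{\exp}$ and $\mathbb R_{\mathrm{an},\exp}$ defines a two-dimensional torsion-free abelian group with exactly one definable subgroup of dimension one.*

## 2. Preliminaries

We write $\operatorname{dcl}$ and $\operatorname{rk}$ for definable closure and rank in $\mathcal M$, and $A^*$ for the definable closure of $A$ in $\mathcal N$. A *model* is an elementary substructure of $\mathcal N$ of bounded size. A tuple is *special* over a model $N$ if its coordinates outside $P$ are $\operatorname{dcl}$-independent over $NP$. We use the following known facts.

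**(F1)** If $X$ is $A$-definable, then $\operatorname{ldim}X=\max_{a\in X}\operatorname{rk}(a/AP)$. Large dimension is definable in families, additive in fibrations, and equal to $\dim$ on $L$-definable sets. A set of large dimension $k$ contains an $L$-definable set of dimension $k$, up to a set of large dimension $<k$. A definable map on an $L$-definable set $X$ agrees with an $L$-definable map outside a set of large dimension $<\dim X$. See [EGH] and [E1, §2].

**(F2)** The closure of an $A$-definable set is $L$-definable over $A^*$. It is $L$-definable by [EGH, §2], and its canonical parameter in $\mathcal M$ lies in $A^*$.

**(F3)** If $p$ is special over $N$, then $(Np)^*=\operatorname{dcl}(Np)$. This is condition (III) of [EGH] applied to singletons. In a dense pair we also have $P\cap\operatorname{dcl}(Nc)=\operatorname{dcl}(P(N)c)$ for tuples $c$ from $P$.

**(F4)** Let $N_0\subseteq N$ be models. Suppose that $p,p'$ are special over $N$, have the same $L$-type over $N$, and have the same type over $N_0$. Then they have the same type over $N$. In a dense pair, the hypothesis over $N_0$ can be replaced by the requirement that the same coordinates of $p$ and $p'$ lie in $P$.

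Fact (F4) follows from the back-and-forth systems of [vdD, p. 67] and [DG, Theorem 7.1]. In a Mann pair, the type over $N_0$ determines all cosets modulo $n$-th powers. Hence the $L$-isomorphism sending $p$ to $p'$ matches the pure subgroups of $P$ that they generate over $P(N)$.

An $L$-definable set $Z$ is *large in* an $L$-definable set $V$ if $\dim(V\setminus Z)<\dim V$. We give $L$-definable groups their manifold topology [Pi]. By working in charts, (F2) applies to that topology too.

## 3. The embedding theorem

Fix a group $G$ of large dimension $k$, definable over a model $N_0$. All models in this section contain $N_0$. "Almost all" and "a.e." mean outside a definable set of large dimension $<k$. Call $a\in G$ *free* over $A$ if $\operatorname{rk}(a/AP)=k$.

### Choosing coordinates

**Lemma 3.1.**

1. *Suppose $X$ is definable, $\operatorname{cl}X$ is $L_B$-definable, and $v\in\operatorname{cl}X$ has rank $\dim\operatorname{cl}X$ over $B$. Then $\operatorname{tp}_L(v/B)$ is realized in $X$.*
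2. *Suppose $A=A^*\subseteq B$, $\operatorname{tp}_L(v/A)=\operatorname{tp}_L(p/A)$ and $\operatorname{rk}(v/B)=\operatorname{rk}(v/A)$. Then $\operatorname{tp}(p/A)\cup\operatorname{tp}_L(v/B)$ is consistent.*

*Proof.* In (1), every $L_B$-definable set containing $v$ contains a neighbourhood of $v$ in $\operatorname{cl}X$, and so meets $X$. For (2), apply (1) to all sufficiently small $X\in\operatorname{tp}(p/A)$. By (F2), their closures are $L_A$-definable, contain $v$, and have dimension $\operatorname{rk}(p/A)$. ∎

**Lemma 3.2.** *After replacing $G$ by its image under an $N_0$-definable injection, the following hold.*

1. *If $a$ is free over a model $N$, then $(Na)^*=\operatorname{dcl}(Na)$.*
2. *For every definable family $(f_y)$ of maps $G\to M^l$, there are a finite definable partition of $G$ and an $L$-definable family $(F_w)$ such that, on each piece, each $f_y$ agrees a.e. with some $F_w$. In a dense pair no partition is needed.*

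*Proof.* By (F1) and compactness, $G\subseteq h(P^m\times M^k)$ for some $L_{N_0}$-definable map $h$. For $a\in G$ put
$$C_a=h^{-1}(a)\cap(P^m\times M^k),\qquad D_a=\operatorname{cl}C_a.$$
By (F2), compactness and elimination of imaginaries in $\mathcal M$, there is an $N_0$-definable map $d$ such that $D_a$ is the fibre at $d(a)$ of a fixed $L_{N_0}$-definable set. Put $\nabla a=(a,d(a))$.

Let $a$ be free over $N$. Every element of $C_a$ is then special over $N$, with exactly its first $m$ coordinates in $P$. Choose $p\in C_a$ of rank $\dim D_a$ over $(Na)^*$. Then $p$ is independent from $(Na)^*$ over $N\nabla a$, while $(Na)^*\subseteq\operatorname{dcl}(Np)$ by (F3). Therefore
$$(Na)^*=\operatorname{dcl}(N\nabla a).\tag{3.1}$$

Next let $a'$ be free over $N$, with $a'\equiv_{N_0}a$ and $\nabla a'\equiv^L_N\nabla a$. We claim that $a'\equiv_Na$. By (3.1) and Lemma 3.1(2) over $A=(N_0a')^*$, there is $p'$ satisfying both
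$$a'p'\equiv_{N_0}ap\qquad\text{and}\qquad(\nabla a',p')\equiv^L_N(\nabla a,p).$$
By (F4), $p'\equiv_Np$, and applying $h$ proves the claim. In a dense pair we can use Lemma 3.1(1) to find $p'\in C_{a'}$ satisfying the second condition, so the hypothesis $a'\equiv_{N_0}a$ is unnecessary.

Replace $G$ by $\nabla G$. This gives (1). For (2), suppose $f_y$ is defined over $N$ and $a$ is free over $N$. Then $f_y(a)=F(a)$ for some $L_N$-definable $F$. By the claim, this equality follows from freeness together with one formula of $\operatorname{tp}(a/N_0)$ and one of $\operatorname{tp}_L(a/N)$. Compactness gives a finite $N_0$-definable partition on whose pieces $f_y$ is a.e. $L$-definable. In a dense pair the partition is trivial.

For a fixed partition and family $(F_w)$, the set of $y$ for which they work is definable. A second application of compactness gives uniformity in $y$. ∎

We use these coordinates from now on.

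For a definable set $X$ with $\operatorname{ldim}X\le k$, let $\operatorname{supp}X$ be the set of points $v$ such that every open box around $v$ meets $X$ in large dimension $k$. This set is closed, hence $L$-definable. It contains every point of $X$ of rank $k$ over $P$ and the defining parameters, because boxes with vertices in $\operatorname{dcl}(P)$ form a basis. In particular it contains almost all of $X$. Consequently:

**(S)** An $L$-definable set containing almost all of $X$ is dense in $\operatorname{supp}X$, and hence large in it if $\operatorname{supp}X\neq\emptyset$.

Put $r=\dim\operatorname{supp}G$. Call a definable $X\subseteq G$ *thin* if almost all of $X$ lies in an $L$-definable set of dimension $<r$. The thin sets form a proper ideal by (S). It is invariant under left and right translations by Lemma 3.2(2). For $L$-definable $Z$,
$$X\cap Z\text{ is thin}\iff\dim(Z\cap\operatorname{supp}X)<r.\tag{3.2}$$
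For the nontrivial direction, suppose almost all of $X\cap Z$ lies in $Z'$ with $\dim Z'<r$, and apply (S) to the complement of $Z\setminus Z'$.

**Lemma 3.3.** *There are a definable injection $\nu:G\to M^n$ and an $L$-definable family $(\phi_w)$ such that, for each $g\in G$, some $w$ satisfies $\nu(gb)=\phi_w(\nu b)$ for almost all $b$. In a dense pair we may take $\nu=\mathrm{id}$.*

*Proof.* For dense pairs this is Lemma 3.2(2). In general, call $\lambda(x)=(x,i(x))$ a *tagging* if $i:G\to M$ is definable with finite image. For an $L$-definable family $(Z_w)$, the condition "$\lambda(x)\in Z_w$ outside a thin set" is $L$-definable in $w$, by (3.2).

Lemma 3.2 gives a tagging $\lambda$ and a family $(F_w)$ such that every right translation agrees a.e. with some $F_w\circ\lambda$. Agreement of $F_w\circ\lambda$ and $F_{w'}\circ\lambda$ outside a thin set is an $L$-definable equivalence relation. Choose an $L$-definable set $W$ of representatives. Let $\nu b\in W$ be the unique element with
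$$xb=F_{\nu b}(\lambda x)\quad\text{outside a thin set}.$$
The map $\nu$ is definable and injective.

Apply Lemma 3.2 again to get a finer tagging $\lambda'$ and a family $(F'_z)$ such that, for each $g$, some $z$ satisfies $\lambda(xg)=F'_z(\lambda'x)$ a.e. By translation invariance of thinness, $\nu(gb)$ is the unique $w\in W$ such that
$$F_w(\lambda x)=F_{\nu b}(F'_z(\lambda'x))\quad\text{outside a thin set}.$$
Thus $\nu(gb)$ is an $L$-definable function of $z$ and $\nu b$. ∎

### Construction of $\bar G$

We use germs of translations, as in the group chunk theorems of Weil and Hrushovski; compare [PPR].

Let $V=\operatorname{supp}\nu(G)$. Let $\operatorname{Bir}(V)$ be the group of $L$-definable bijections between large subsets of $V$, modulo agreement on a large subset. The classes occurring in an $L$-definable family can be identified with an $L$-definable set of representative parameters. So $\operatorname{Bir}(V)$ is a directed union of $L$-definable sets on which the operations are $L$-definable.

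For $g\in G$, let $\phi^g$ be a map $\phi_w$ given by Lemma 3.3. By (S), each of the conditions
$$\phi^g(v)\in V,\qquad \phi^g\phi^h(v)=\phi^{gh}(v),\qquad\phi^e(v)=v$$
holds on a large subset of $V$, and any two choices of $\phi^g$ agree on a large subset. We obtain a definable homomorphism $\theta:G\to\operatorname{Bir}(V)$ with image in an $L$-definable set $Y_0$ of representative parameters.

If $\phi^g$ is the identity on a large subset of $V$, it is the identity on a nonempty relatively open subset. By the definition of support, $gb=b$ for some $b$. So $\theta$ is injective.

Put $Y=Y_0\cap\operatorname{cl}\theta(G)$ and consider
$$\{\phi\in\operatorname{Bir}(V):\dim(\phi Y\mathbin\triangle Y)<\dim Y\}.$$
This is a subgroup contained in $YY^{-1}$, so it is $L$-definable. It contains $\theta(G)$, because $\theta(g)^{\pm1}Y\cap Y$ contains $\theta(G)$ and is therefore large in $Y$. Let $\bar G$ be the closure of $\theta(G)$ in this group. It is $L$-definable by (F2). This proves the first assertion of Theorem A.

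### Extension of maps in a dense pair

Here $\nu=\mathrm{id}$. Let $N$ be a model defining all the data. Choose $b\in G$ outside every $N$-definable thin set, and a model $N'\supseteq Nb$.

Let $g$ lie outside every $N'$-definable thin set. By symmetry of rank, $b$ is free over $Ng$ and has rank $r$ over $\operatorname{dcl}(Ng)=(Ng)^*$. The set $\{x\in G:\phi_{\theta g}(x)\ne gx\}$ is thin, and its support is $L_{Ng}$-definable. Hence it does not contain $b$. We conclude that $gb=\phi_{\theta g}(b)$ for all $g$ outside a thin set.

By Lemma 3.2 for right translation by $b^{-1}$, there is an $L$-definable map $j$ with $g=j(\theta g)$ outside a thin set $T$. In particular $\dim\bar G\ge r$. By Lemma 3.2 for $\theta$, almost all of $\theta(T)$ lies in an $L$-definable $Z\subseteq\bar G$ with $\dim Z<r$.

Now identify $G$ with $\theta(G)$. By Lemma 3.2 and the existence of $j$, every definable map on $G$ is a.e. $L$-definable on $G\setminus Z$. Translating, the same holds on $G\setminus hZ$ for each $h\in G$.

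For any nonempty $L$-definable $Z'\subseteq\bar G$, a dimension count shows that $\dim(Z'\cap hZ)<\dim Z'$ for all $h$ in a large subset of $\bar G$. That subset meets the dense subgroup $G$. So finitely many sets $hZ$ with $h\in G$ have empty intersection. Patching proves the second assertion of Theorem A. The assertion about $G^{00}$ is proved in the next section.

## 4. Structure of definable groups

Regard $G$ as a dense subgroup of $\bar G$, and keep $k=\operatorname{ldim}G$.

**Proposition 4.1.** *There is a symmetric $L$-definable set $Y\subseteq G$, invariant under conjugation by $\bar G$, such that:*

1. *$Y$ contains $e$ and has dimension $k$ in every neighbourhood of $e$;*
2. *every $L$-definable subset of $G$ is contained in $Y$ near $e$;*
3. *$G=SY$ for some small definable $S\subseteq G$.*

*Proof.* Choose an $L$-definable $C\subseteq\bar G$ of dimension $k$, almost all of which lies in $G$. Work over a model $N$ defining the data. Put
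$$Y_0=\{g\in\bar G:\dim(Cg\cap C)=k\}.$$
For $g\in Y_0$ there is $x\in G$ with $xg\in G$, so $Y_0\subseteq G$. Take $(a,b)\in C^2$ of rank $2k$ over $NP$, and let $g=a^{-1}b$. Since $g\in G$, its rank over $NP$ is at most $k$. Additivity gives $\operatorname{rk}(g/NP)=\operatorname{rk}(a/NPg)=k$. Hence $g\in Y_0$ and $\dim Y_0=k$.

Let $Z\subseteq G$ be $L$-definable, with $e\in Z$. The sets $Y_0\subseteq Y_0Z$ both have dimension $k$, so some $y\in Y_0$ is interior to $Y_0$ relative to $Y_0Z$. Then $Z\subseteq y^{-1}Y_0$ near $e$. Thus the definably connected component $Y_1$ of $e$ in $Y_0^{-1}Y_0$ satisfies (2). Applying (2) to suitable translates of $Y_0$ gives (1).

By (2), conjugation by $G$ preserves the germ of $Y_1$ at $e$. The stabilizer of this germ is an $L$-definable subgroup, hence closed, so it is $\bar G$. For $g\in\bar G$ and $y\in Y_1$, it follows that $(y^{-1}y')^g\in G$ for all $y'\in Y_1$ near $y$. So $\{y\in Y_1:y^g\in G\}$ is clopen in $Y_1$. It is $L$-definable by (F2), and therefore equals $Y_1$. Put $Y=\bigcup_{g\in\bar G}Y_1^g\subseteq G$.

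For (3), let $g\in G$ and choose $z\in gY$ of rank $k$ over $NPg$. As $z\in G$, it lies in an $L_{NP}$-definable set $C'$ of dimension $k$. The set $gY$ contains a neighbourhood of $z$ in $C'$. By definable choice, points with coordinates in $\operatorname{dcl}(NP)$ are dense in $C'$. So every $gY$ meets an $N$-definable small set, and compactness gives $S$. ∎

**Proof of Theorem B(1).** Take $B=\langle Y\rangle$, $K=\langle S\rangle$ and $U=B\rtimes K$, with $\tau$ the multiplication map. ∎

**End of the proof of Theorem A.** We follow the pattern of [E2]. Write a type-definable subgroup of bounded index as a directed intersection $\bigcap X_i$ of symmetric definable sets, with each $X_i$ containing some $X_jX_j$. Finitely many translates of $X_j$ cover $G$.

By Section 3, $X_j$ agrees a.e. with $G\cap Z$ for an $L$-definable $Z\subseteq\bar G$. By Proposition 4.1(1), nonempty open definable subsets of $G$ have large dimension $k$. So $Z$ cannot be nowhere dense, and it contains a nonempty open set $O$. For $g\in G\cap OO^{-1}$ the same fact gives $gX_j\cap X_j\ne\emptyset$. Hence every $X_i$ is a neighbourhood of $e$ in $G$, and
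$$G\cap\operatorname{cl}X_j\subseteq X_jX_j\subseteq X_i.$$

Now $\bigcap\operatorname{cl}X_i$ is an $L$-type-definable subgroup of bounded index in $\bar G$, so $G\cap\bar G^{00}\subseteq\bigcap X_i$. This proves $G^{00}=G\cap\bar G^{00}$. Since $\bar G^{00}$ is open and $G$ is dense, $G/G^{00}\to\bar G/\bar G^{00}$ is a continuous bijection of compact Hausdorff groups. The target is a Lie group by [BOPP]. ∎

**Proof of Theorem B(2).** Passing to finite index, assume that $\bar G$ is definably connected.

We use three standard facts about $\bigvee$-definable groups in $\mathcal M$ [Ed, BO, EE]. Call a subgroup *compatible* if its intersection with every $L$-definable subset is $L$-definable. First, identity components exist and are compatible. Second, quotients by compatible normal subgroups are $\bigvee$-definable. Third, $\bar G$ has a universal cover $\tilde G\to\bar G$, whose kernel $\Gamma$ is central and finitely generated and meets each $L$-definable set in a finite set.

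By [HP], $\bar G$ is locally Nash isomorphic to $\mathbf G(M)$ for a connected algebraic group $\mathbf G$. By Proposition 4.1, the germ of $Y$ is a normal local subgroup of dimension $k$. Its Zariski closure is a normal algebraic subgroup $\mathbf H$ of dimension $k$, and $\mathbf H(M)$ has the same germ. With $\mathbf Q=\mathbf G/\mathbf H$, we obtain a Nash local homomorphism $f_0$ from $\bar G$ to $\mathbf Q(M)$ whose kernel agrees with $Y$ near $e$.

We extend $f_0$ to $\tilde G$. Cover $\bar G$ by finitely many definably simply connected Nash charts $O_i$. We claim that there are continuous semialgebraic maps $f_i:O_i\to\mathbf Q(M)$ such that, for each $g\in O_i$, we have $f_i(gh)=f_i(g)f_0(h)$ for $h$ near $e$.

Over $\mathbb R$, ordinary monodromy gives analytic maps with this property. Locally they are translates of $f_0$. By analytic continuation, their coordinates satisfy nonzero polynomial equations throughout $O_i$, of degrees bounded in terms of the complexity of the data. Continuous solutions of such equations are semialgebraic of bounded complexity. So the claim transfers to $M$.

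On components of overlaps, the $f_i$ differ by constant left translations. Continuation along definable paths therefore gives a $\bigvee$-definable homomorphism $f:\tilde G\to\mathbf Q(M)$ extending $f_0$. Let $B$ be the identity component of $\ker f$. It is compatible and normal in $\tilde G$, and has dimension $k$. The preimage of $G$ in $B$ is an open subgroup. By (F2) and connectedness it is all of $B$.

Put $W=\tilde G/B$. As with the lattices of [EP], choose a free abelian $\Gamma_0\le\Gamma$ of maximal rank such that every $L$-definable subset of $W$ has finite preimage in $\Gamma_0$. Then $\Gamma_0\cap B$ is trivial, and $\bar K=W/\Gamma_0$ is $\bigvee$-definable in $\mathcal M$.

We show that $\bar K$ is $L$-definable. We have $\bar K=\Gamma X$ for an $L$-definable $X\ni e$. As $\Gamma$ is finitely generated and abelian, it suffices to show that the image of each cyclic subgroup $\langle\gamma\rangle\le\Gamma$ lies in an $L$-definable subset of $\bar K$.

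By maximality of $\Gamma_0$, we can enlarge $X$ so that the symmetric set $E=\{n\in\mathbb Z:\gamma^n\in X^{-1}X\}$ is infinite. By compactness, finitely many translates of $X$ cover $(X^{-1}X)^2$. So $E+E\subseteq E+F$ for a finite $F\subseteq\mathbb Z$. Choose $m\in E$ larger than the absolute values of all elements of $F$. Every $n\in E$ then has some $n'\in E$ with $0<n'-n<2m$. Thus $E$ has bounded gaps (compare [F]), as required.

Finally let $U$ be the preimage of $G$ in $\tilde G/\Gamma_0$, and let $K=U/B\le\bar K$. Some $L$-definable $X'\subseteq\tilde G/\Gamma_0$ maps onto $\bar K$. Since $B\subseteq U$, the group $K$ is the image of $X'\cap U$, so it is definable. It is small by additivity of large dimension. The kernel of $U\to G$ is $\Gamma/\Gamma_0$. ∎

## 5. An o-minimal structure with non-split groups

This section is independent of the previous ones. For a map $f$ between abelian groups, write
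$$\delta f(a,b)=f(a+b)-f(a)-f(b).$$
We construct rapidly growing functions $f$ that cannot be defined from $\delta f$. The use of generic functions is in the spirit of Le Gal [LG].

Let $\mathcal A_n$ be the Banach space of real power series $\sum a_\nu y^\nu$ in $n$ variables with $\sum|a_\nu|2^{|\nu|}<\infty$. Let $\kappa(s)=s/\sqrt{1+s^2}$, applied coordinatewise to tuples. For $D=(D_1,D_2)\in\mathcal A_2\times\mathcal A_3$ and $z=(t,u,x)$, put
$$\Phi(t,u)=u\,e^{t^2+u^2}D_1(\kappa t,\kappa u),\qquad \Psi(z)=\exp(e^{|z|^2})\,D_2(\kappa z),\qquad \xi(z)=x-\Phi(t,u).$$
Define total analytic functions
$$\begin{aligned}
\alpha(t,u,u')&=\Phi(t,u+u')-\Phi(t,u)-\Phi(t,u'),\\
\beta(t,u,x,u',x')&=\Psi\big(t,u+u',x+x'+\alpha(t,u,u')\big)-\Psi(t,u,x)-\Psi(t,u',x'),\\
\gamma(z,w)&=\Psi\big(z+e^{-2|z|^2}\kappa w\big)-\Psi(z)\qquad(w\in\mathbb R^3).
\end{aligned}$$
Let $\mathcal R_D=(\mathbb R_{\exp},\alpha,\beta,\gamma)$. It is a reduct of $\mathbb R_{\mathrm{an},\exp}$, so it is o-minimal.

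We record two properties of $\xi$. The first is the identity
$$\xi\big(t,u+u',x+x'+\alpha(t,u,u')\big)=\xi(t,u,x)+\xi(t,u',x').\tag{5.1}$$
The second follows from the estimate $|\nabla\xi(z)|\le C(1+|z|)^2e^{|z|^2}$:
$$\xi\big(z+e^{-2|z|^2}\kappa w\big)-\xi(z)\ \text{ is bounded on }\mathbb R^3\times\mathbb R^3.\tag{5.2}$$

**Theorem 5.1.** *For a comeagre set of $D$, none of the following functions of $s$ is definable in $\mathcal R_D$, even with parameters:*

- (a) $\sum_{j=0}^m l_j\,\partial_t^j\Phi(t,s)$, *where $t\in\mathbb R$, $m\ge0$ and $(l_0,\dots,l_m)\in\mathbb R^{m+1}\setminus\{0\}$;*
- (b) $\Psi(t,0,s)$, *where $t\in\mathbb R$.*

We will show that a definition would let us certify each value, up to error $1$, using boundedly many values of $\alpha,\beta,\gamma$. A small change of $D$ can preserve those values while changing the function by a large amount.

### Approximation by open formulas

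We use two published results.

- **The theorem of the complement** ([W], in the parameter-free form of [BS]). In an o-minimal expansion of the real field by finitely many total $C^\infty$ functions, every $\emptyset$-definable set is obtained from zero sets of parameter-free terms by finite unions, finite intersections, products, permutations of coordinates, projections and closures.
- **Exponential boundedness** [DM]. Every unary function definable in $\mathbb R_{\mathrm{an},\exp}$ is eventually bounded by an iterate of $\exp$.

Write $e_N(x)$ for the $N$-th iterate of $\exp$ at $|x|^2$. By the second result, a positive continuous function $f$ on a closed set, definable in $\mathbb R_{\mathrm{an},\exp}$, satisfies $fe_N\ge1$ for some $N$.

An *open formula* is a formula $\exists y\,\chi(x,y)$, where $\chi$ is built by $\wedge$ and $\vee$ from strict inequalities between parameter-free terms of $\mathcal R_D$.

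**Lemma 5.2.** *Let $X$ be $\emptyset$-definable in $\mathcal R_D$, and let $O\supseteq X$ be open and definable in $\mathbb R_{\mathrm{an},\exp}$. Then some open formula defines a set between $X$ and $O$.*

*Proof.* All sets in this proof are definable in $\mathbb R_{\mathrm{an},\exp}$. Call $X$ *good* if every $X\times\mathbb R^m$ satisfies the conclusion, for all of its open neighbourhoods. Finite unions, permutations, projections and products with $\mathbb R$ preserve goodness. In the next three claims the extra factor $\mathbb R^m$ can be absorbed into the sets.

*The zero set of a term $f$ is good.* Use the formula $f^2e_N<1$, where $f^2e_N\ge1$ outside $O$.

*The intersection of closed good sets $X_1,X_2$ is good.* If $X_1\cap X_2\subseteq O$, separate the closed sets $X_i\setminus O$ by disjoint open sets $O_i$. Choose open formulas between $X_i$ and $O\cup O_i$, and take their conjunction.

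*The closure of a good set $X$ is good.* If $\operatorname{cl}X\subseteq O$, choose an open $O'\supseteq X$ with $\operatorname{cl}O'\subseteq O$, and an open formula $\psi$ between $X$ and $O'$. Use
$$\exists x'\,\big(\psi(x')\wedge|x-x'|^2e_N(x)<1\big),$$
where $\operatorname{dist}(x,O')^2e_N(x)\ge1$ outside $O$.

Thus the class of projections of closed good sets contains the zero sets and is closed under all the operations in the theorem of the complement. ∎

### Perturbation

Let ${}^*\mathbb R$ be a proper ultrapower of $\mathbb R$. Fix a $\mathbb Q$-linear projection $\epsilon:{}^*\mathbb R\to{}^*\mathbb R$ whose kernel is the set of finite numbers. Then $\epsilon(s)-s$ is always finite.

**Lemma 5.3.** *Fix $D$. Consider either of the cases*

- (a) $z=(t,u)$, $E(z)=ue^{|z|^2}$, $\ell(z)=u$;
- (b) $z=(t,u,x)$, $E(z)=\exp(e^{|z|^2})$, $\ell(z)=\xi(z)$.

*Let $q\in\mathbb R[t]$, let $m\in\mathbb N$, and let $W$ be a finite set of points with coordinates in ${}^*\mathbb R$. There is a polynomial $p$ of finite degree with infinitesimal coefficients such that, at each $z_0\in W$, the function $E(z)p(\kappa z)$ has the same $m$-jet as $q(t)\,\epsilon(\ell(z_0))$.*

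*Proof.* Let $s_1,\dots,s_d$ be the distinct nonzero values of $\epsilon\circ\ell$ on $W$. They are infinite and infinitely far apart. Choose a standard smooth compactly supported function $b$ equal to $1$ near all the finite numbers $\ell(z_0)-\epsilon(\ell(z_0))$, for $z_0\in W$. Put
$$h(s)=\sum_j s_j\,b(s-s_j).$$
This internal smooth function vanishes on finite numbers and equals $\epsilon(\ell(z_0))$ near $\ell(z_0)$. It satisfies $|h^{(i)}(s)|\le C_i|s|$ with finite constants $C_i$.

Define $f$ on the open cube by $f(\kappa z)=q(t)h(\ell(z))/E(z)$, with value $0$ where $E=0$. It vanishes locally wherever $\ell(z)$ is finite. If $\ell(z)$ is infinite, then $|z|$ is infinite. By the chain rule, each derivative of $f$ of standard order is then bounded by $|z|^Ce^{-|z|^2}$ in case (a), and by $\exp(C|z|^2-e^{|z|^2})$ in case (b), for some finite $C$. So all these derivatives are uniformly infinitesimal.

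Apply one-variable Hermite interpolation to $f$ in each variable in turn. As nodes use the coordinates of the points of $\kappa W$, each with multiplicity $m+1$. The resulting polynomial $p$ has finite degree and the same $m$-jets as $f$ on $\kappa W$. In Newton's form its coefficients are divided differences, which are bounded by derivatives of $f$. So its coefficients are infinitesimal. ∎

**Proof of Theorem 5.1.** Write $\Theta_c(s)$ for one of the countably many families in the theorem, with $c=(t,l_0,\dots,l_m)$ or $c=t$. Put $\hat\Theta_c(s)=\Theta_c(s)-s\Theta_c(1)$.

For an open formula $\psi$, let $Z_{\psi,\Theta}$ be the set of $D$ for which
$$\forall c,s,v\ \big(\psi(c,s,v)\rightarrow|v-\hat\Theta_c(s)|\le1\big).\tag{5.3}$$
Terms and $\hat\Theta$ are jointly continuous in $D$ and their arguments, so $Z_{\psi,\Theta}$ is closed. Its boundary is nowhere dense. Let $D$ avoid all of these countably many boundaries.

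Suppose that some $\Theta_{c_0}$ as in the theorem is definable. Then $\hat\Theta_{c_0}$ belongs to a $\emptyset$-definable family $(g_a)$ of functions. The family $\delta\Theta_c$ is $\emptyset$-definable from $\alpha$ or $\beta$. Hence so is
$$X=\{(c,s,g_a(s)):\delta g_a=\delta\Theta_c,\ g_a(1)=0\}.$$
For such $a$ and $c$, the function $g_a-\hat\Theta_c$ is additive, vanishes at $1$, and is definable in $\mathbb R_{\mathrm{an},\exp}$. So it is zero. Thus $X$ lies in the graph of $\hat\Theta$, and contains the part of that graph over $c_0$.

Lemma 5.2 gives an open formula $\psi$ that holds on $X$ and satisfies (5.3). By the choice of $D$, (5.3) holds throughout a neighbourhood of $D$. By transfer, it holds in ${}^*\mathbb R$ after adding to $D_1$ or $D_2$ a polynomial of finite degree with infinitesimal coefficients.

Take an infinite $s$, put $v=\hat\Theta_{c_0}(s)$, and fix witnesses for $\psi(c_0,s,v)$. Consider the evaluation of all terms of $\psi$ at these witnesses, and of $\hat\Theta_{c_0}(s)$. Let $W$ be the finite set of arguments of $\Phi$ that occur in case (a), or of $\Psi$ in case (b). In case (a), choose $q$ with $\sum l_jq^{(j)}(t)=1$ at $c_0$. In case (b), take $q=1$. Add the polynomial of Lemma 5.3 to $D_1$ or $D_2$, respectively.

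By induction on terms, no term of $\psi$ changes its value at the witnesses:

- In case (a), each value of $\alpha$ that occurs changes by a multiple of $\epsilon(u+u')-\epsilon(u)-\epsilon(u')=0$. The other basic functions depend on $\Phi$ only through $\alpha$.
- In case (b), $\alpha$ is unchanged. The values of $\beta$ are unchanged by (5.1) and additivity of $\epsilon$. The values of $\gamma$ are unchanged by (5.2), since $\epsilon$ kills finite numbers.

So $\psi(c_0,s,v)$ still holds. But $\hat\Theta_{c_0}(s)$ has changed by the infinite number $\epsilon(s)$. This contradicts (5.3). ∎

Fix such a $D$, and write $\mathcal R=\mathcal R_D$. For a parameter $t$, let $A$ be the group on triples with law
$$(u,x,y)+(u',x',y')=\big(u+u',\ x+x'+\alpha(t,u,u'),\ y+y'+\beta(t,u,x,u',x')\big).$$
Let $A'$ be its quotient given by the first two coordinates. Both groups are definable in $\mathcal R$. Put $\eta=y-\Psi(t,u,x)$. In $\mathbb R_{\mathrm{an},\exp}$, the maps $(u,\xi,\eta)$ and $(u,\xi)$ are definable isomorphisms from $A$ and $A'$ onto vector groups.

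**Proof of Theorem D.** In the coordinates $(u,\xi)$, a one-dimensional definable subgroup of $A'$ is a line. The line $u=0$ is definable in $\mathcal R$. Any other line is the graph of $x=\Phi(t,u)+cu$, which is not definable in $\mathcal R$ by Theorem 5.1(a). ∎

## 6. The counterexample

Let $(\mathcal M^+,P)$ be a sufficiently saturated dense pair of models of $\operatorname{Th}(\mathbb R_{\mathrm{an},\exp})$. Let $L$ be the language of $\mathcal R$, and let $\mathcal M$ be the $L$-structure defined in $\mathcal M^+$ by the same formulas as $\mathcal R$. Then $\mathcal N=(\mathcal M,P)$ is a dense pair. Theorem 5.1 holds in $\mathcal M$, by transfer for each candidate formula. A set is *bounded* if it lies in $[-R,R]^n$ for some $R\in M$.

Fix $t\in M\setminus P$, form $A$ and $A'$ with this parameter, and put
$$G=\{(u,x,y)\in A:\ u\in P,\ \eta\in P\}.$$
This is a subgroup of $A$. It is definable in $\mathcal N$. Indeed, write $z=(t,u,x)$. Since $P$ is dense and $\Psi(P^3)\subseteq P$,
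$$\eta\in P\iff\exists w\,\big(z+e^{-2|z|^2}\kappa w\in P^3\ \wedge\ y+\gamma(z,w)\in P\big).$$
This also shows that every $(u,x,y)\in G$ lies in $\operatorname{dcl}(P,t,x)$. As $x$ is arbitrary, $\operatorname{ldim}G=1$.

In the coordinates $(u,\xi,\eta)$, the group $G$ is $P\times M\times P$. Lemma 6.1 shows that only bounded parts of the middle factor are $L$-definable. Proposition 6.2 shows that no small group can serve as a complement, even up to bounded error.

**Lemma 6.1.** *If $Y\subseteq G$ is $L$-definable, then $Y$ is bounded and $u(Y)$ is finite.*

*Proof.* The sets $u(Y)$ and $\eta(Y)$ are definable in the o-minimal structure $\mathcal M^+$ and contained in $P$, so they are finite. Each cell in $Y$ therefore lies in one coset of
$$\Lambda=\{u=\eta=0\}=\{(0,x,\Psi(t,0,x)):x\in M\}.$$
If a cell were unbounded, its difference set would be all of $\Lambda$. Then $\Lambda$ would be $L$-definable, contrary to Theorem 5.1(b). ∎

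**Proposition 6.2.** *Let $K$ be a small definable abelian group, and let $s:K\to A'$ be a definable map with $\delta s$ bounded. Then $u\circ s$ is bounded above.*

*Proof.* Suppose not. By Theorem A, $K$ is dense in an $L$-definable abelian group $\bar K$, of dimension $r$ say. Since $K$ is small, every definable map on $K$ extends to an $L$-definable map on $\bar K$. Extend $s$ in this way. Give $\bar K$ a definable $C^3$ group structure [OPP].

Choose a box $C$ containing $\delta s(K^2)$, and put
$$\Omega=\{z\in\bar K:\delta s(z,w)\in C\text{ for all }w\text{ in a large subset of }\bar K\}.$$
This $L$-definable set contains $K$, so it is large in $\bar K$. Let $N$ be a model defining the data.

We will use the following consequence of (F3) and (F4), valid for any model $N$.

**(†)** Let $c\in P^m$ be independent over $N$. Every $N$-definable set containing $c$ contains $O\cap P^m$ for some $L_N$-definable open cell $O\ni c$. Every $L_N$-definable function whose value at $c$ lies in $P$ agrees on some such cell with an $L_P$-definable function.

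*Step 1: invariant forms with values in $P$.* Choose $a\in K$ of rank $r$ over $N$. As $K$ is small, $a\in\operatorname{dcl}(Nc)$ for a tuple $c$ from $P$ that is independent over $N$. Write $c=(c_1,c_2)$, where $c_2$ is a basis of $c$ over $Na$. Then $c_1\in P^r$, and $c_1$ and $a$ are interdefinable over $Nc_2$. So $c_1=\zeta(a)$ for an $L_{Nc_2}$-definable $C^1$ chart $\zeta$ of $\bar K$.

The set $X=\{z\in K:\zeta(z)\in P^r\}$ contains $a$. Its closure is $L_{Nc_2}$-definable, and so has dimension $r$. By the extension property, $X=K\cap Z$ for an $L$-definable $Z\subseteq\operatorname{dom}\zeta$. This $Z$ has dimension $r$, and hence has interior. After restricting and translating, we may assume that $\zeta$ is a chart around $0$ that sends all points of $K$ in its domain into $P^r$.

Let $\omega_1,\dots,\omega_r$ be the invariant $1$-forms with $\omega_i(0)=d\zeta_i(0)$. They are closed, since $\bar K$ is abelian. If $\lambda$ is an $L$-definable $C^1$ curve near $0$ that sends points of $P$ into $K$, then
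$$\omega_i(\lambda'(0))\in P.\tag{6.1}$$
Indeed, $\rho\mapsto\zeta_i(\lambda(\rho)-\lambda(0))$ sends points of $P$ near $0$ into $P$. Apply (†) at a positive element of $P$ that is infinitesimal over a model defining this function. The function agrees with an $L_P$-definable one on some interval $(0,\rho_0)$, so its derivative at $0$ lies in $P$.

*Step 2: a curve to infinity.* Enlarge $N$ so that it defines the $\omega_i$. Choose a new $a\in K$ with $u(s(a))>N$. Write $a=h(c)$, with $h$ an $L_N$-definable map and $c\in P^m$ independent over $N$. By (†), there is an $L_N$-definable open cell $O\ni c$ such that $h:O\to\Omega$ is $C^2$ and $h(O\cap P^m)\subseteq K$.

By (6.1), the coefficients of $h^*\omega_i$ at $c$ lie in $P$. Shrinking $O$ and using (†) again, we may assume that these closed forms are restrictions of $L_P$-definable forms.

The $L_N$-definable set $u(s(h(O)))$ contains an element greater than $N$, so it contains a half-line. Definable choice gives an $L$-definable $C^2$ curve $\sigma:(v_0,\infty)\to O$ with $u(s(h\sigma(v)))=v$.

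Let $\mathcal H$ be the field of germs at $+\infty$ of $L$-definable functions of $v$. Let $\mathcal H'$ be the space of derivatives of such germs, and $\mathcal B$ the space of bounded germs. Put
$$w_i=(h^*\omega_i)(\sigma'),\qquad \mathcal V=\mathcal H'+\mathcal B+\sum_{i=1}^rMw_i,$$
$$\varphi(v)=\partial_{u'}\alpha(t,v,0)=\partial_u\Phi(t,v)-\partial_u\Phi(t,0).$$

*Step 3: $\varphi\in\mathcal V$.* Let $f=\xi\circ s$. Since $\xi$ is a continuous homomorphism on $A'$, there is $R$ such that, for each $z\in\Omega$,
$$|f(z+w)-f(w)-f(z)|\le R\quad\text{for all $w$ in a large subset of }\bar K.$$
We claim that some invariant form $\omega$ satisfies
$$(f\circ h\sigma)'(v)-\omega\big((h\sigma)'(v)\big)\longrightarrow0\qquad(v\to\infty).\tag{6.2}$$
We deduce this only from the displayed inequality, the largeness of $\Omega$, and the fact that $h\sigma$ lies in $\Omega$. For each definable family of data, that implication is a first-order statement about $\mathcal M^+$. So it suffices to prove it in $\mathbb R_{\mathrm{an},\exp}$.

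There $\bar K$ is an abelian Lie group, so $L^\infty(\bar K)$ has an invariant mean. The set of $z$ for which $w\mapsto f(z+w)-f(w)$ is essentially bounded is a subgroup containing $\Omega$, so it is $\bar K$. Let $\chi(z)$ be the mean of this function. Then $\chi$ is a homomorphism, and $|\chi-f|\le R$ on $\Omega$.

It follows that $\chi$ is bounded on some open set. Hence it is continuous, and $\omega=d\chi$ is an invariant form. The function $(f-\chi)\circ h\sigma$ is bounded. Its derivative is definable, so it has a limit, and the limit must be $0$. This proves (6.2).

Finally, $f(h\sigma(v))=x(s(h\sigma(v)))-\Phi(t,v)$, and the first term is $L$-definable. So (6.2) gives $\varphi\in\mathcal V$.

*Step 4: $\mathcal V$ is stable under differentiation in $t$.* Extend $\{t\}$ to a $\operatorname{dcl}$-basis of $M$ over $P$. Let $M_0$ be the definable closure of $P$ and the other basis elements. Each element of $\mathcal H$ has the form $F(t,v)$ with $F$ an $L_{M_0}$-definable function. Define $\partial$ on $\mathcal H$ by taking $\partial_tF$.

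This is well defined, because $(t,v)$ is independent over $M_0$ when $v>M$. The derivation $\partial$ preserves $M$, commutes with $d/dv$, and obeys the chain rule for $L_P$-definable functions. In particular $\partial\mathcal H'\subseteq\mathcal H'$.

We check that $\partial\mathcal B\subseteq\mathcal B$. Suppose $F(t,v)$ is a bounded germ. As $t\notin M_0$, so is $F(t',v)$ for all $t'$ near $t$. For each $v$, the function $F(\cdot,v)$ is $C^1$ with monotone derivative between finitely many points, which are $L_{M_0}$-definable functions of $v$. Their limits lie in $M_0\cup\{\pm\infty\}$. So for some sufficiently small $\rho>0$ they avoid $[t-\rho,t+\rho]$ for all large $v$. Then $\partial_tF(t,v)$ lies between the two bounded germs
$$\frac{F(t\pm\rho,v)-F(t,v)}{\pm\rho}.$$

Write $h^*\omega_i=\sum_ja_j\,dy_j$, with the $a_j$ being $L_P$-definable. Since this form is closed on $O$, the chain rule gives
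$$\partial w_i=\partial\Big(\sum_ja_j(\sigma)\,\sigma_j'\Big)=\Big(\sum_ja_j(\sigma)\,\partial\sigma_j\Big)'\in\mathcal H'.$$
Hence $\partial\mathcal V\subseteq\mathcal V$.

*Step 5: contradiction.* The space $\mathcal V/(\mathcal H'+\mathcal B)$ has dimension at most $r$ over $M$. So there are $l_0,\dots,l_r\in M$, not all zero, with $\sum l_j\partial^j\varphi\in\mathcal H'+\mathcal B$. Put
$$\Theta(v)=\sum_{j=0}^rl_j\,\partial_t^j\Phi(t,v).$$
Then $\Theta'\in\mathcal H'+\mathcal B$. Bounded germs have limits and constants lie in $\mathcal H'$, so $(\Theta-g)'\to0$ for some $L$-definable $g$. By the mean value theorem,
$$\Theta(u)=\lim_{v\to\infty}\big(g(u+v)-g(v)-\delta\Theta(u,v)\big)\qquad(u\in M).$$
Since $\delta\Theta=\sum l_j\partial_t^j\alpha$ is $L$-definable, so is $\Theta$. This contradicts Theorem 5.1(a). ∎

**Proof of Theorem C.** Suppose that $1\to B\xrightarrow{\iota}U\xrightarrow{\pi}K\to1$ and $\tau:U\to G$ are as in the conjecture.

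First, $\tau\iota$ is $L$-definable on each $L$-definable $Y\subseteq B$. To see this, fix an $L$-definable $Y_0\subseteq B$ of dimension $\dim B=1$. By (F1), $\tau\iota$ agrees on $YY_0\cup Y_0$ with an $L$-definable map $F$ outside a small set. For $b\in Y$, the element $\tau\iota(b)$ is then the unique value taken by $F(bb')-F(b')\in A$ for all but finitely many $b'\in Y_0$.

By Lemma 6.1, each such $\tau\iota(Y)$ is bounded and has finite image under $u$. Hence $u(\tau\iota B)$ has bounded cardinality, and is bounded in $M$ by saturation.

Let $\tau':U\to A'$ be $\tau$ followed by the projection. By saturation, there is a definable $X\subseteq U$ with $e\in X$ and $\pi(X)=K$. The definable set $XXX^{-1}\cap\ker\pi$ lies in some $\iota(Y)$. So its image under $\tau'$ lies in a closed box $C$.

For $a\in K$, the set $\Sigma_a=\tau'(X\cap\pi^{-1}(a))$ is nonempty, and its difference set lies in $C$. Its closure is therefore bounded, and it is $L$-definable by (F2). Let $s(a)$ be the lexicographically least point of this closure. Then $s:K\to A'$ is definable, and by continuity
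$$s(a)+s(b)-s(ab)\in C\qquad(a,b\in K).$$
Since $U=X\iota(B)$ and $u(G)=P$, the function $u\circ s$ is unbounded above.

It remains to make $K$ abelian. Let $R$ bound $|u|$ on $C$, and choose $a_0\in K$ with $u(s(a_0))>R$. The centre $K_0$ of the centralizer of $a_0$ is a small definable abelian group containing $a_0$. By Proposition 6.2, $u(s(K_0))$ is bounded above. By (F2) it has a supremum $\mu>R$. But $u(s(a^2))\ge2u(s(a))-R$ for all $a\in K_0$, so $\mu\ge2\mu-R$. This is a contradiction. ∎
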